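\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\bp}{\mathbf p}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title{An isolated analytic 2D Euler equilibrium}
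\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a real-analytic steady Euler flow on a planar annular domain that is isolated, modulo scaling, in the $C^1$ vorticity topology, and even in the Lipschitz one. This disproves the non-isolation conjecture of Drivas and Elgindi. The domain can be placed along any prescribed Jordan curve. The topology is optimal for this flow, which is not isolated in $C^\alpha$ for any $\alpha<1$. The proof continues nearby equilibria far into the complex domain, where the boundary determines an integral of their velocity profile that our flow strictly minimizes.
\end{abstract}
\maketitle

\section{Introduction}

A steady flow of an ideal fluid in a bounded smooth domain $\Omega\subset\R^2$ is a solution of
\begin{equation}\label{euler}
 (u\cdot\nabla)u+\nabla p=0,\qquad \diver u=0,\qquad u\cdot n|_{\partial\Omega}=0.
\end{equation}
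We only consider flows of finite energy and bounded vorticity. The velocity is then $u=\nabla^\perp\psi$, with a stream function $\psi$ that is locally constant on $\partial\Omega$, and the vorticity $\omega=\curl u=\Delta\psi$ satisfies $u\cdot\nabla\omega=0$.

Steady flows tend to come in infinite-dimensional families. For instance, if $\psi$ is a nondegenerate solution of $\Delta\psi=F(\psi)$, every small change of $F$ produces a new one. This matters for the long-time dynamics, because a line of equilibria $\R u_*$ that is accumulated by other equilibria cannot attract a neighborhood. Drivas and Elgindi \cite[Problem 1]{DE} raised the question of whether this is always the situation. We follow the formulation recorded in \cite{EFN}.

\begin{conjecture}[Drivas--Elgindi]
Every steady flow $u_*$ with $C^1$ vorticity can be approximated, in the $C^1$ norm of the vorticity, by steady flows that are not obtained from $u_*$ by scaling and isometries of the domain.
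\end{conjecture}

Enciso, Fern\'andez and Nualart \cite{EFN} recently found equilibria on annular domains that are isolated in the $L^\infty$ norm of the vorticity. Their vorticity is discontinuous, and its jumps are the source of the rigidity. They also obtained vorticities in $W^{k,\infty}\setminus C^k$ that are isolated in $W^{k,\infty}$. In all these examples the norm detects the discontinuities of the top derivative, and the conjecture was left open. The purpose of this paper is to show that it is false, even for real-analytic flows.

\subsection{Statement of the main results}

\begin{theorem}\label{thm:main}
Let $\gamma_0\subset\R^2$ be a smooth Jordan curve and let $m\geq1$. There exist an annular domain $\Omega$, bounded by two real-analytic curves as close as we wish to $\gamma_0$ in $C^m$, a nonzero steady Euler flow $u_*$ that is real-analytic on $\overline\Omega$, and $\delta_*>0$, with the following property. Every steady Euler flow $u$ on $\Omega$ with
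\[
 \|\curl u-\curl u_*\|_{W^{1,\infty}(\Omega)}<\delta_*
\]
is a constant multiple of $u_*$.
\end{theorem}

No condition is placed on the energy or the circulations of $u$, and no quotient by isometries is needed. The same flow is therefore isolated in $C^k$ and in $W^{k,\infty}$ for all $k\geq1$, as well as in $C^\infty$ and among analytic flows. The second theorem shows that the Lipschitz norm cannot be replaced by a H\"older norm.

\begin{theorem}\label{thm:sharp}
For the flow $u_*$ constructed in Theorem~\ref{thm:main}, there are smooth steady flows $u_j\notin\R u_*$ whose vorticities are bounded in $C^1(\overline\Omega)$ and converge to $\curl u_*$ in $C^\alpha(\overline\Omega)$ for every $\alpha<1$.
\end{theorem}

\begin{remark}
Our results concern the set of equilibria. We do not claim for $u_*$ the dynamical properties that \cite{EFN} derives from $L^\infty$ isolation. We also leave open whether some other smooth flow is isolated in $L^\infty$, and whether the conjecture holds on simply connected domains.
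\end{remark}

\subsection{Previous results and related questions}

Under nondegeneracy assumptions, the equilibria near a given one were parametrized by Choffrut and \v Sver\'ak \cite{CS}, and deformed along with the domain by Constantin, Drivas and Ginsberg \cite{CDG}. Elgindi and Huang \cite{EH} found branches of smooth equilibria that stay away from all analytic ones. Rigidity theorems near Couette and Poiseuille flow \cite{LZ,CEW,DN} say that nearby equilibria are shear flows, which still leaves a free function. Smooth isolated equilibria were known on certain Riemannian three-manifolds \cite{EKP}, where the mechanism is chaotic particle motion.

Our flow has a closed curve of stagnation points. Drivas and Nualart \cite{DN} showed that such curves lead to overdetermined problems, and that a nonvanishing vorticity gradient keeps nearby equilibria free of islands. Proposition~\ref{prop:reduction} is a version of the latter observation, and the flattening of the vorticity in the proof of Theorem~\ref{thm:sharp} is in the spirit of their flexibility result. Drivas, Ginsberg and Nualart \cite{DGN} proved that stable stagnating flows on generic channels have islands, and noted that thin channels of essentially any shape can nevertheless carry flows without them. What is new here is a mechanism that removes the remaining freedom, namely the choice of the vorticity on each streamline.

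Several tools are borrowed. Streamlines are analytic curves \cite{Nad}, and their use as the unknowns of a holomorphic problem was developed by Danielski and Shnirelman \cite{DS}. Our contour deformation is a form of complex scaling \cite{AC} and of Angenent's parameter trick \cite{Ang}. The B\'ezout identity that we use is a standard device in deconvolution, and we obtain it from a theorem of H\"ormander \cite{Hor}.

\subsection{Ideas of the proofs}

The domain is a thin annulus around the stagnation curve of $u_*$. Since $\nabla\omega_*\neq0$, every nearby equilibrium also has a stagnation curve. Such a flow is described by a function $U(y)$ of one variable, its profile, which is the shear flow it would reduce to in a straight channel.

The two boundary curves can be expanded in the curvature of the annulus and its derivatives. The coefficients are integrals involving the profile. One combination of their values on the boundary turns out to be the integral of a strictly convex function of
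\[
 w(y)=U(y)^{-2}\int_0^yU(r)^2\,dr,
\]
and we take as $U_*$ the minimizer. If the domain determined these coefficients, $u_*$ would be isolated. On the real curve, however, the expansion is only asymptotic as the width tends to zero, and on a fixed domain it does not separate the coefficients.

We therefore choose a curve whose curvature extends holomorphically to a vertical half-strip in the arclength variable and decays there like the power $-5/2$ of the height. The relevant terms of the expansion then decay at different rates. If the profile of a competitor is at distance $\delta$ from $U_*$, we continue its streamlines up to a height of order $\delta^{-1/q}$, with $q$ an absolute constant. In the vertical direction the equation is hyperbolic, so each side of the stagnation curve can carry undamped oscillations that would hide the coefficients. For almost every choice of the widths of the two sides, they have no frequency in common, and a B\'ezout identity eliminates the oscillations. The coefficients are thus determined up to a high power of $\delta$, and convexity forces $\delta=0$.

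\subsection{Organization of the paper}

Section~\ref{sec:coord} introduces streamline coordinates and solves a local Cauchy problem. The flow is constructed in Section~\ref{sec:construction}, and its stationary neighbors are continued to the complex domain in Section~\ref{sec:neighbors}. Theorems~\ref{thm:main} and~\ref{thm:sharp} are proved in Sections~\ref{sec:isolation} and~\ref{sec:sharp}. Appendix~\ref{app} contains the computation of four coefficients.

\section{Streamline coordinates}\label{sec:coord}

\subsection{The equation for the streamlines}

Near a closed curve with arclength parameter $x$ and curvature $k(x)$ we use the signed distance $z$ as second coordinate, so that the Euclidean metric is $(1+kz)^2dx^2+dz^2$.

A \emph{profile} is a function $U\in C^{1,1}([h_-,h_+])$, where $h_-<0<h_+$, with $U(0)=0$, $U'(0)=1$ and $U'>0$. We associate with it
\[
 \Psi(y)=\int_0^yU,\qquad \cT[G](y)=\frac1{U(y)^2}\int_0^yU^2G,\qquad w=\cT[1].
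\]
Since $U/y$ is Lipschitz and positive, $w$ is Lipschitz, $w=y/3+O(y^2)$ and $c|y|\leq|w|\leq|y|$. The constants depend only on bounds for $\|U\|_{C^{1,1}}$, $1/\min U'$ and $|h_\pm|$. The logarithmic derivative of $\int_0^yU^2$ is $1/w$, so the profile is recovered from
\begin{equation}\label{Ufromw}
 \frac{U(y)^2}{y^2}=\frac{y}{3w(y)}\exp\int_0^y\Big(\frac1{w(r)}-\frac3r\Big)dr .
\end{equation}

Given a function $Y(x,y)$ with $Y_y>0$, define a stream function by
\begin{equation}\label{psiY}
 \psi(x,Y(x,y))=\Psi(y).
\end{equation}
Its streamlines are the graphs $z=Y(x,y)$, and the one labeled $y=0$ consists of stagnation points. Put
\[
 V=Y_y,\quad g=1+kY,\quad \theta=\frac{Y_x}g,\quad
 P=\frac12\Big(1-\frac{1+\theta^2}{V^2}\Big),\quad Q=\frac{1+V^2-\theta^2}{2V}.
\]
Note that $|\nabla y|^2=1-2P$. In the variables $(x,y)$, the derivatives $\partial_z$ and $\partial_x$ become $V^{-1}\partial_y$ and $\partial_x-g\theta V^{-1}\partial_y$. Substituting in $g\Delta\psi=(g\psi_z)_z+(\psi_x/g)_x$ gives
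\[
 gU(\Delta\psi-U')=-(U^2gP)_y+U^2\big(kQ-(\theta/V)_x\big).
\]
Hence, if $Y$ is $C^1$, and $C^2$ for $y\neq0$, the equation $\Delta\psi=U'(y)$ is equivalent to
\begin{equation}\label{E}
 gP=\cT\big[kQ-(\theta/V)_x\big],
\end{equation}
where the $x$-derivative is understood in the sense of distributions.

We will often treat the two sides of the stagnation curve separately. For $h=h_\pm$ we write $y=ht$ with $0\leq t\leq1$, and $U(ht)^2=h^2t^2a(t)$. We call $\bp=(h,a)$ a \emph{half-profile} and set $|\bp|=|h|+\|a\|_{L^\infty}$. In these terms,
\[
 \cT[G]=\frac{h}{t^2a(t)}\int_0^tr^2a(r)G(r)\,dr ,
\]
which also makes sense for complex $h$ and $a$.

\subsection{The Cauchy problem}

We now solve \eqref{E} locally from the datum $Y|_{y=0}=f$ by the classical method of majorants. For $x_0\in\C$ and $R\geq1$, let $\mathcal A$ be the Banach algebra of series $G=\sum_{n\geq0}G_n(t)(x-x_0)^n$ with norm
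\[
 \|G\|_{\mathcal A}=\sum_{n\geq0}\big\|R^n(2-t)^nG_n\big\|_{L^\infty(0,1)}.
\]
Let $D$ be the disk $|x-x_0|<3R$ and $\|\cdot\|_D$ the supremum norm on it. If $G$ is holomorphic on $D$ and bounded by $1$ for a.e.\ $t$, then $\|G\|_{\mathcal A}\leq3$.

\begin{lemma}\label{lem:cauchy}
There are absolute constants $R$ and $c_0>0$ such that the following holds. Let $k,f$ be holomorphic on $D$ with $\|k\|_D,\|f\|_D<c_0$, and let $|h|<2$ and $\|a-1\|_{L^\infty}<\frac12$. Then there is exactly one $v\in\mathcal A$ with $\|v\|_{\mathcal A}\leq\frac14$ such that $V=1+v$ and $Y=f+h\int_0^tV$ solve \eqref{E}. It depends holomorphically on $(k,f,\bp)$ and vanishes when $k=f=0$.
\end{lemma}

\begin{proof}
Equation \eqref{E} says that $v$ is a fixed point of
\begin{equation}\label{Phi}
 \Phi(v)=\bigg(\frac{1+\theta^2}{1-2g^{-1}\cT[kQ-(\theta/V)_x]}\bigg)^{1/2}-1 .
\end{equation}
The operators $\int_0^t$ and $\cT$ are bounded on $\mathcal A$. Since $n\int_0^t(2-r)^{-n}dr\leq2(2-t)^{1-n}$, the operators $\partial_x\int_0^t$ and $\cT\partial_x$ have norm at most $C/R$. For $\|v\|_{\mathcal A}<\frac12$ we thus have $g=1+O(c_0)$, $\theta=O(1/R)$ and $\Phi(v)=O(c_0+1/R)$ in $\mathcal A$. The map $\Phi$ is holomorphic in $v$ and in the parameters. By Cauchy's estimate, for large $R$ and small $c_0$ it maps the closed ball of radius $\frac14$ into itself with Lipschitz constant at most $\frac12$. The claims follow.
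\end{proof}

We take $R$ so large that uniqueness also holds with $R/2$ in place of $R$. Solutions with nearby centers then agree. We denote the outermost streamline by
\[
 \mathcal C_\bp[k,f](x_0)=Y|_{x=x_0,\,t=1}.
\]

At $k=f=0$ the linearization of \eqref{E} is $\eta_y=-\cT[\eta_{xx}]$. Its solution with datum $f$ is $\eta=T(y,\partial_x)f$, where
\begin{equation}\label{T}
 T(y,\zeta)=\sum_{n\geq0}(-1)^nT_n(y)\zeta^{2n},\qquad T_0=1,\qquad T_{n+1}=\int_0^y\cT[T_n].
\end{equation}
By induction, $0\leq T_n(y)\leq(Cy)^{2n}/(2n)!$. Thus $T$ is entire of exponential type in $\zeta$, and it solves
\begin{equation}\label{Tode}
 (U^2T_y)_y+\zeta^2U^2T=0,\qquad T(0,\zeta)=1 .
\end{equation}

\section{Construction of the equilibrium}\label{sec:construction}

We choose, in this order, a profile, the widths of the two sides, a curve, and a small parameter $\eps$.

\subsection{The profile}

Fix $\lambda>0$, smaller than an absolute constant, and let
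\begin{equation}\label{W}
 W(z,w)=\tfrac32w^2-zw+\lambda\big(\tfrac52w^3-3zw^2+z^2w\big).
\end{equation}
The equation $\partial_wW=3w-z+\lambda(\frac{15}2w^2-6zw+z^2)=0$ has a holomorphic solution
\[
 w_*(z)=\frac z3+\frac{\lambda}{18}z^2+O(\lambda^2z^3),\qquad |z|<3 .
\]
Since $\partial_w^2W\geq2$ for real $|z|,|w|\leq2$, in that range we have
\begin{equation}\label{convex}
 W(z,w)-W(z,w_*(z))\geq|w-w_*(z)|^2 .
\end{equation}
Formula \eqref{Ufromw} defines a holomorphic profile $U_*$ with $\cT[1]=w_*$, and
\[
 U_*(y)=y-\frac\lambda3y^2+O(\lambda^2y^3),\qquad |y|<3.
\]
In particular, $U_*'>0$ and $U_*''<0$ on $[-2,2]$. From now on, $T$ is the function \eqref{T} for this profile.

\subsection{The widths}

We use the following case of H\"ormander's theorem \cite[Theorem 1]{Hor}: \emph{if $T_+,T_-$ are entire functions of exponential type and $|T_+(\zeta)|+|T_-(\zeta)|\geq ce^{-C|\zeta|}$ on $\C$ for some $c,C>0$, then there are entire functions $A_\pm$ of exponential type with}
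\begin{equation}\label{bezout}
 A_+T_++A_-T_-=1 .
\end{equation}

\begin{lemma}\label{lem:bezout}
For almost every $(h_-,h_+)\in(-1,-\frac12)\times(\frac12,1)$, the functions $T_\pm=T(h_\pm,\cdot)$ satisfy an identity \eqref{bezout}.
\end{lemma}

\begin{proof}
Let $n\geq1$ be an integer and $|\zeta|\leq n$. The constants below do not depend on $n$. By \eqref{T}, the functions $T$, $T_y$, $T_{yy}$ and $\partial_\zeta T$ are bounded by $e^{Cn}$ for $|y|\leq1$, and $|T|\geq\frac12$ for $|y|\leq c/n$. For $c/n\leq|y|\leq1$ we have $|U_*'/U_*|\leq Cn$, so Gronwall's inequality applied to \eqref{Tode} gives $|T|+|T_y|\geq e^{-Cn}$.

Let $\zeta$ be real. The set $\frac12\leq|y|\leq1$ splits into at most $e^{Cn}$ intervals, on each of which either $|T|\geq e^{-Cn}$ or $|T_y|\geq e^{-Cn}$. Hence, for $0<\mu<1$, its subset where $|T|<2\mu$ has measure at most $e^{Cn}\mu$. Take a net in $[-n,n]$ with at most $e^{Cn}/\mu$ points, so fine that $T$ changes by less than $\mu$ between neighbors. It follows that the pairs $(h_-,h_+)$ for which $|T_+|$ and $|T_-|$ are both smaller than $\mu$ at some point of $[-n,n]$ have measure at most $e^{C_1n}\mu$. We set $\mu=e^{-(C_1+1)n}$ and apply the Borel--Cantelli lemma. For almost every pair and all large $n$,
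\begin{equation}\label{lower}
 |T_+(\zeta)|+|T_-(\zeta)|\geq e^{-Cn}
\end{equation}
on $[-n,n]$.

On the imaginary axis $T\geq1$. The bound on $\partial_\zeta T$ therefore extends \eqref{lower}, with a larger $C$, to the points $|\zeta|\leq n$ within distance $e^{-C_2n}$ of either axis. At the remaining points $|\Im\zeta^2|\geq e^{-2C_2n}$, and \eqref{Tode} gives
\[
 U_*^2\,\Im(T_y\overline T)\big|_{y=h_+}=-\Im(\zeta^2)\int_0^{h_+}U_*^2|T|^2\,dy .
\]
The integral is at least $cn^{-3}$, so $|T_+|\geq e^{-Cn}$ there. Thus \eqref{lower} holds for all $|\zeta|\leq n$ and all large $n$, and H\"ormander's theorem applies.
\end{proof}

Fix such a pair $(h_-^*,h_+^*)$, and let $\bp_\pm^*$ be the corresponding half-profiles of $U_*$. If $A=\sum A_n\zeta^n$ has exponential type, Cauchy's estimates show that $A(\partial_x)f=\sum A_nf^{(n)}$ satisfies
\begin{equation}\label{local}
 |A(\partial_x)f(x)|\leq C\sup_{|x'-x|<R_1}|f(x')|
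\end{equation}
for holomorphic $f$ and large enough $R_1$. Products of such functions correspond to compositions. We fix $R_1\geq3R$ that works for $T_\pm$, $A_\pm$ and $(T_+-1)/\zeta^2$.

The derivative of $\mathcal C_\bp[k,f]$ with respect to $f$ is holomorphic in $(k,f,\bp)$ and equals $T_\pm(\partial_x)$ at $(0,0,\bp^*_\pm)$. Consequently, when $k$, $f_1$, $f_2$ and $\bp-\bp_\pm^*$ have norm at most a small number $\mu$,
\begin{equation}\label{linearize}
 \big|\mathcal C_\bp[k,f_1]-\mathcal C_\bp[k,f_2]-T_\pm(\partial_x)(f_1-f_2)\big|(x_0)\leq C\mu\|f_1-f_2\|_D .
\end{equation}

\subsection{The curve}

After a dilation, $\gamma_0$ has length $2\pi$. For $b,\ell>0$, let $\mathcal D(b,\ell)$ be the union of the strip $|\Im x|<b$ and the half-strips $\{|\Re x-2\pi j|<\ell,\ \Im x>0\}$, $j\in\Z$.

\begin{lemma}\label{lem:curve}
Arbitrarily close to $\gamma_0$ in $C^m$ there is an analytic Jordan curve $\gamma$ of length $2\pi$ whose curvature $\kappa$, as a function of arclength, is holomorphic and bounded on some $\mathcal D(b,1)$ and satisfies
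\begin{equation}\label{kappa}
 \kappa(x)=\kappa_\infty(-ix)^{-5/2}+O(e^{-\Im x})\qquad\text{for }|\Re x|<1,\ \Im x\to+\infty,
\end{equation}
with $\kappa_\infty>0$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the span of the functions $\varphi(x)(1+\mu\cos x)^{-j}$, where $0<\mu<1$ and $\varphi$ is a real trigonometric polynomial of degree less than $j$. Letting $\mu\to0$ shows that $\mathcal V$ is dense in the periodic $C^m$ functions. Since $\Re\cos x>0$ for $|\Re x|\leq1$, each element of $\mathcal V$ is holomorphic on some $\mathcal D(b,1)$ and is $O(e^{-\Im x})$. For the same reason $\kappa_1=[\log(4+2\cos x)]^{-5/2}$ is holomorphic on such a set. It equals $(-ix)^{-5/2}+O(e^{-\Im x})$ in the half-strip, because $4+2\cos x=e^{-ix}(1+4e^{ix}+e^{2ix})$.

Orient $\gamma_0$ positively and let $\kappa_0$ be its curvature. A periodic function $\kappa$ near $\kappa_0$ is the curvature of a Jordan curve near $\gamma_0$ provided that
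\[
 \mathcal F(\kappa):=\Big(\int_0^{2\pi}\kappa\,dx,\ \int_0^{2\pi}e^{i\int_0^x\kappa}\,dx\Big)=(2\pi,0)\in\R\times\C.
\]
The components of $D\mathcal F(\kappa_0)$ span the same space as the integrals against $1$ and the two coordinates of $\gamma_0$. These three functions are linearly independent, so $D\mathcal F(\kappa_0)$ is invertible on a three-dimensional subspace of $\mathcal V$. Take $\kappa_\infty>0$ small and $\kappa_2\in\mathcal V$ close to $\kappa_0$. The implicit function theorem corrects $\kappa_\infty\kappa_1+\kappa_2$ by a small element of that subspace so that $\mathcal F=(2\pi,0)$.
\end{proof}

\subsection{The flow}

Our statements are invariant under dilations, so we work around the curve $\eps^{-1}\gamma$, with $\eps$ small. Its curvature is $k(x)=\eps\kappa(\eps x)$, for $x\in\T=\R/2\pi\eps^{-1}\Z$. Let $\mathcal D_\eps=\eps^{-1}\mathcal D(b/2,3/4)$.

We apply Lemma~\ref{lem:cauchy} at each point of $\mathcal D_\eps$, with $f=0$, with a complex $h=y$, $|y|<2$, and with $a(t)=(U_*(yt)/yt)^2$. By uniqueness, these solutions fit together into a solution $Y_*(x,y)$ of \eqref{E} with $Y_*(x,0)=0$. It is holomorphic on $\mathcal D_\eps\times\{|y|<2\}$, periodic in $x$, and real for real arguments. Since $v$ vanishes when $k=0$,
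\begin{equation}\label{decay}
 |k|+|Y_*-y|\leq C\eps\,(1+|\Im\eps x|)^{-5/2},
\end{equation}
with $C$ independent of $\eps$. The derivatives of $Y_*-y$ obey the same bound on slightly smaller sets. We define
\[
 \Gamma_\pm(x)=Y_*(x,h_\pm^*),\qquad \Omega=\{\Gamma_-(x)<z<\Gamma_+(x)\},
\]
and we let $\psi_*$ be given by \eqref{psiY}.

\begin{proposition}\label{prop:flow}
For small $\eps$, the field $u_*=\nabla^\perp\psi_*$ is a steady Euler flow, real-analytic on $\overline\Omega$, with vorticity $\omega_*=U_*'(y)$. On $\overline\Omega$ we have $\partial_z^2\psi_*>0$ and $\partial_z\omega_*<0$. The boundary curves of $\eps\Omega$ tend to $\gamma$ in $C^m$ as $\eps\to0$.
\end{proposition}

\begin{proof}
By \eqref{decay}, the label $y$ is an analytic function of $(x,z)$, equal to $z+O(\eps)$ in $C^2$. Equation \eqref{E} gives $\Delta\psi_*=U_*'(y)$, so \eqref{euler} holds with $p=\frac12U_*(y)^2-\frac12|u_*|^2$. The inequalities follow from $U_*'>0$ and $U_*''<0$. Finally, the boundary curves of $\eps\Omega$ are the normal graphs of $\eps\Gamma_\pm(\cdot/\eps)$ over $\gamma$, and these functions are $O(\eps)$ on the fixed strip $|\Im x|<b/2$.
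\end{proof}

\section{Stationary neighbors}\label{sec:neighbors}

In this section and the next, $\eps$ is small and fixed, and constants may depend on it unless we say otherwise. We consider a steady flow $u$ on $\Omega$ for which
\[
 d=\|\omega-\omega_*\|_{W^{1,\infty}}
\]
is sufficiently small. Constants never depend on $u$.

\subsection{Persistence of the stagnation curve}

\begin{proposition}\label{prop:reduction}
After multiplying $u$ by a constant close to $1$, its stream function has the form \eqref{psiY}. Here $U$ is a profile on an interval $[h_-,h_+]$, with $\|U\|_{C^{1,1}}+1/\min U'\leq C$, and $Y$ is a $C^1$ solution of \eqref{E} with $Y(x,h_\pm)=\Gamma_\pm(x)$. If $\bp_\pm$ are the half-profiles of $U$, then both
\[
 \delta:=|\bp_+-\bp_+^*|+|\bp_--\bp_-^*|
\]
and the $C^1(\T\times[0,1])$ norms of
\[
 \eta_\pm(x,t):=Y(x,h_\pm t)-Y_*(x,h_\pm^*t)
\]
tend to zero as $d\to0$.
\end{proposition}

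\begin{proof}
We first control the circulation. Let $\phi_0$ be harmonic in $\Omega$ with boundary values $0$ and $1$. Up to an additive constant, $\psi=\psi_*+\phi+c\phi_0$, where $\phi|_{\partial\Omega}=0$ and $\|\phi\|_{C^2}\leq Cd$ by Schauder estimates. Stationarity gives
\[
 c\,\nabla^\perp\phi_0\cdot\nabla\omega_*=O\big((1+|c|)d\big).
\]
Suppose that $\nabla^\perp\phi_0\cdot\nabla\omega_*\equiv0$. Then $\phi_0=G(y)$ with $G$ analytic and nonconstant, where $y$ is the label of the reference flow. Eliminating $\Delta y$ from $\Delta\phi_0=0$ and $\Delta\psi_*=U_*'$, we find
\[
 (G'U_*'-G''U_*)|\nabla y|^2=G'U_*' .
\]
So $|\nabla y|^2=1-2P$ does not depend on $x$. But \eqref{E} gives $P=k(x)y/3+O(y^2)$, and $k$ is nonconstant by \eqref{kappa}. This contradiction shows that $c=O(d)$. Hence $\|\psi-\psi_*\|_{C^2}\leq Cd$.

In particular $\psi_{zz}>0$, and the zero set of $\psi_z$ is a $C^1$ graph $z=f(x)$ close to $z=0$. We have $\psi_x\omega_z=\psi_z\omega_x$ a.e., and $\omega_z$ is bounded away from zero. Therefore $|\psi_x|\leq C|\psi_z|$ everywhere, and $\nabla\psi=0$ on the graph. We normalize $\psi=0$ there and set $\sigma=\sgn(z-f)\sqrt{2\psi}$. By Taylor's formula,
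\[
 \psi=(z-f)^2\int_0^1(1-r)\psi_{zz}\,dr,\qquad
 (\psi_x,\psi_z)=(z-f)\int_0^1(\psi_{xz},\psi_{zz})\,dr,
\]
with the integrands evaluated at $(x,f+r(z-f))$. Since $\nabla\sigma=\nabla\psi/\sigma$, it follows that $\sigma\in C^1(\overline\Omega)$ and that $\sigma$ tends in $C^1$ to the corresponding function $\sigma_*$ for $\psi_*$. Thus $(x,\sigma)$ are uniformly bi-Lipschitz coordinates. In them, stationarity reads $\partial_x\omega=0$. So $\omega=F(\sigma)$, where $F$ has bounded Lipschitz norm and is uniformly close to the corresponding function for $u_*$. Dividing $u$ by $F(0)$, we may assume that $F(0)=1$.

Now define
\[
 B(\sigma)=2\int_0^1rF(r\sigma)\,dr,\qquad y(\sigma)=\int_0^\sigma B^{-1/2},\qquad \Psi(y(\sigma))=\frac{\sigma^2}2 .
\]
Then $U=\Psi'=\sigma B^{1/2}$. From $U^2=2\int_0^\sigma rF(r)\,dr$ we get $U'=F(\sigma)$. Hence $U$ is a profile with the stated bounds, $\psi=\Psi(y)$ and $\Delta\psi=U'(y)$. The function $y$ is $C^1$ on $\overline\Omega$, and it is $C^2$ off the stagnation curve because $\psi$ is. Its inverse $Y$ in the variable $z$ therefore solves \eqref{E}. For $u=u_*$ this procedure returns $U_*$ and $Y_*$. As $d\to0$, the function $y$ converges in $C^1$ and $U'$ converges uniformly, which proves the last assertion.
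\end{proof}

\subsection{Analytic continuation}

\begin{proposition}\label{prop:continuation}
There is an absolute integer $q\geq3$, in particular independent of $\eps$, such that the following holds for small $d$. If $\delta=0$, then $\eta_\pm=0$. If $\delta>0$ and $M=\delta^{-1/q}$, then $\eta_\pm$ extend holomorphically in $x$ to
\[
 \mathcal R=\{|\Re\eps x|<\tfrac14,\ 0<\Im\eps x<4M\},
\]
continuously up to the real axis, with $|\eta_\pm|+|\partial_t\eta_\pm|\leq M^{-1}$ and $\eta_\pm|_{t=1}=0$. The resulting extension of $Y$ solves \eqref{E}.
\end{proposition}

\begin{proof}
We fix one side, drop the sign, and regard $Y$ and $Y_*$ as functions of $(x,t)$.

\emph{Step 1: weak formulation.} Write $J\varphi=(\varphi,\varphi_x,\varphi_t)$ and
\[
 \mathbf A=(\mathbf A_0,\mathbf A_1,\mathbf A_2)=a\,\big(kQ,\ \theta/V,\ gP/h\big),
\]
which is a function of $\bp$, $k$ and $JY$. Equation \eqref{E} reads $t^2\mathbf A_2=\int_0^tr^2(\mathbf A_0-\partial_x\mathbf A_1)\,dr$. Equivalently, $\iint t^2\mathbf A\cdot J\varphi\,dx\,dt=0$ for all smooth $\varphi$ that vanish at $t=1$. The dot product is bilinear throughout. Subtracting the equation for $Y_*$, we obtain
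\begin{equation}\label{weak}
 \iint t^2\big(\mathsf SJ\eta+\mathbf r(J\eta)\big)\cdot J\varphi\,dx\,dt=0 .
\end{equation}
The matrix $\mathsf S(x,t)$ is the derivative of $\mathbf A$ with respect to $JY$ at the reference flow. The remainder $\mathbf r(\mathbf z)$ is holomorphic in $x$ and in $\mathbf z$ near $0\in\C^3$, with $\mathbf r=O(\delta+|\mathbf z|^2)$ and $\partial_{\mathbf z}\mathbf r=O(\delta+|\mathbf z|)$. By \eqref{decay},
\begin{equation}\label{S}
 \mathsf S=a^*\diag\big(0,1,(h^*)^{-2}\big)+O\big(\eps(1+|\Im\eps x|)^{-5/2}\big),
\end{equation}
with a constant independent of $\eps$.

\emph{Step 2: contours.} Let $0\leq\chi\leq1$ be a smooth $2\pi$-periodic function, equal to $1$ on $[-\frac14,\frac14]$ and to $0$ for $\frac12\leq|s|\leq\pi$. For $\tau\geq0$ and $s\in\T$, set
\[
 \chi_\tau=\frac{\tau\chi}{1+\tau(1-\chi)},\qquad X(s)=X_\tau(s)=s+i\eps^{-1}\chi_\tau(\eps s).
\]
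The unit disks centered on this contour lie in $\mathcal D_\eps$. Since $|\chi_\tau'|\leq|\chi'|(1+\chi_\tau)^2$, we have
\begin{equation}\label{slope}
 \Re X'=1,\qquad |X'|\leq C(1+\Im\eps X)^2,
\end{equation}
with $C$ independent of $\eps$ and $\tau$. We pose \eqref{weak} on the contour. That is, we evaluate the coefficients at $x=X(s)$, and we interpret $\partial_x$ as $(X')^{-1}\partial_s$ and $dx$ as $X'ds$.

Let $\mathcal H$ be the space of functions with $tJ\varphi\in L^2(\T\times(0,1))$ and $\varphi|_{t=1}=0$. Smooth functions are dense in it, and Hardy's inequality gives $\|\varphi\|_{L^2}\leq2\|t\varphi_t\|_{L^2}$. By \eqref{S} and \eqref{slope},
\[
 \Re\big(X'\,\mathsf SJ\varphi\cdot J\overline\varphi\big)\geq a^*\Big(\frac{|\varphi_s|^2}{|X'|^2}+\frac{|\varphi_t|^2}{(h^*)^2}\Big)-C\eps|J\varphi|^2,
\]
again with $C$ independent of $\eps$ and $\tau$. For small $\eps$ it follows that
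\begin{equation}\label{coercive}
 \Re\iint t^2\,\mathsf SJ\varphi\cdot J\overline\varphi\,X'\,ds\,dt\geq c\,\|tJ\varphi\|_{L^2}^2,\qquad\varphi\in\mathcal H .
\end{equation}
This estimate survives any change of $\mathsf S$ that is smaller than a constant times $1/\max|X'|$.

\emph{Step 3: linear estimate.} Let $0\leq\tau\leq4M$. We write $\lesssim$ for an inequality that holds up to a factor $CM^{q'}$, with $q'$ absolute. By the formula for $\chi_\tau$ and Cauchy's estimates, the $s$-derivatives of order at most four of $X'$, $1/X'$ and $\mathsf S$ are $\lesssim1$. With $H^j=H^j(\T)$, define
\[
 \|G\|_{\mathcal B}=\|G\|_{L^\infty_tH^1}+\|tG\|_{L^2_tH^3}.
\]
This is a Banach algebra of bounded functions, because $\|G_1G_2\|_{H^3}\leq C\|G_1\|_{H^1}\|G_2\|_{H^3}+C\|G_1\|_{H^3}\|G_2\|_{H^1}$. Moreover, $\mathcal B\subset L^1_tH^2$. Indeed, $\|G\|_{H^2}^2\leq\|G\|_{H^1}\|G\|_{H^3}$, and
\[
 \int_0^1\|G\|_{H^3}^{1/2}dt\leq\|tG\|_{L^2_tH^3}^{1/2}\Big(\int_0^1t^{-2/3}dt\Big)^{3/4}.
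\]

Given $\mathbf f\in\mathcal B^3$, the Lax--Milgram theorem provides a unique $\eta\in\mathcal H$ such that $\mathbf F=\mathsf SJ\eta+\mathbf f$ satisfies $\iint t^2\mathbf F\cdot J\varphi\,X'ds\,dt=0$ for all $\varphi\in\mathcal H$. We claim that
\begin{equation}\label{linear}
 \|J\eta\|_{\mathcal B}\lesssim\|\mathbf f\|_{\mathcal B}.
\end{equation}
Let $\|\mathbf f\|_{\mathcal B}=1$. Taking difference quotients in $s$ three times and using \eqref{coercive}, we get $\|tJ\eta\|_{L^2_tH^3}\lesssim1$. By Hardy's inequality, $\|\eta\|_{L^2_tH^3}\lesssim1$. The equation also gives
\begin{equation}\label{flux}
 \mathbf F_2=\frac1{t^2}\int_0^tr^2(\mathbf F_0-\partial_x\mathbf F_1)\,dr,\qquad
 \eta_t=\frac{\mathbf F_2-\mathbf f_2-\mathsf S_{20}\eta-\mathsf S_{21}\eta_x}{\mathsf S_{22}} .
\end{equation}
By the Cauchy--Schwarz inequality, $\|\mathbf F_2(t)\|_{H^2}\lesssim t^{-1/2}$, so $\|\eta_t\|_{L^1_tH^2}\lesssim1$. Hence $\|\eta\|_{L^\infty_tH^2}\lesssim1$ and $\|\mathbf F\|_{L^1_tH^2}\lesssim1$. Returning to \eqref{flux}, we now bound $\mathbf F_2$, and then $\eta_t$, in $L^\infty_tH^1$. This proves \eqref{linear}.

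\emph{Step 4: nonlinear problem.} Expanding $\mathbf r$ in powers of $\mathbf z$, for small $\mathbf z,\mathbf z'\in\mathcal B^3$ we have
\[
 \|\mathbf r(\mathbf z)\|_{\mathcal B}\lesssim\delta+\|\mathbf z\|_{\mathcal B}^2,\qquad
 \|\mathbf r(\mathbf z)-\mathbf r(\mathbf z')\|_{\mathcal B}\lesssim(\delta+\|\mathbf z\|_{\mathcal B}+\|\mathbf z'\|_{\mathcal B})\|\mathbf z-\mathbf z'\|_{\mathcal B}.
\]
Recall that $\delta=M^{-q}$. If $q$ is a large absolute constant and $\delta$ is small, these bounds and \eqref{linear} let us solve \eqref{weak} on each contour by contraction in the ball $\|J\eta\|_{\mathcal B}\leq\delta^{1/2}$. We call the solution $\eta^\tau$. The coefficients depend smoothly on $\tau$, so by the implicit function theorem $\tau\mapsto J\eta^\tau$ is $C^1$ with values in $\mathcal B^3$. For such $q$ we also have $|\eta^\tau|+|\eta^\tau_t|\leq M^{-1}$, and \eqref{coercive} remains valid for the matrix $\mathsf S+\partial_{\mathbf z}\mathbf r(J\eta^\tau)$.

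For $\tau=0$, the function $\eta$ of Proposition~\ref{prop:reduction} is another solution of \eqref{weak} with $J\eta$ uniformly small. The difference $\eta-\eta^0$ solves a homogeneous linear problem whose matrix is close to $\mathsf S$. By \eqref{coercive}, $\eta=\eta^0$. When $\delta=0$, the same argument compares $\eta$ with the zero solution and gives $\eta=0$.

\emph{Step 5: holomorphy.} Let $\mathcal L=\partial_\tau-(\partial_\tau X/X')\,\partial_s$. This operator annihilates holomorphic functions of $X$ and commutes with $J$. Moreover,
\[
 \frac d{d\tau}\int_\T G\,X'ds=\int_\T(\mathcal LG)\,X'ds .
\]
We differentiate \eqref{weak} in $\tau$, for a fixed smooth $\varphi$, and subtract \eqref{weak} with test function $\mathcal L\varphi$. The result is
\[
 \iint t^2\big(\mathsf S+\partial_{\mathbf z}\mathbf r(J\eta^\tau)\big)J(\mathcal L\eta^\tau)\cdot J\varphi\,X'ds\,dt=0 .
\]
Since $\mathcal L\eta^\tau\in\mathcal H$, coercivity gives $\mathcal L\eta^\tau=0$. For $|\eps s|<\frac14$ we have $X=s+i\tau/\eps$, and this is the Cauchy--Riemann equation in $x=s+i\tau/\eps$. Thus $\eta^\tau(s,t)$ is the desired extension. The first identity in \eqref{flux}, with $\mathbf f=\mathbf r(J\eta^\tau)$, shows that $Y_*+\eta$ solves \eqref{E}.
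\end{proof}

\section{Isolation. Proof of Theorem~\ref{thm:main}.}\label{sec:isolation}

Set $N=6q+8$. The numbers $N$ and $R_1$ do not depend on $\eps$, so we may assume that $\eps$ was chosen with
\begin{equation}\label{epschoice}
 8NR_1\eps<1 .
\end{equation}
We suppose that $\delta>0$ and aim at a contradiction.

The functions $\eta_+(\cdot,0)$ and $\eta_-(\cdot,0)$ agree on the real axis, where both describe the stagnation curve of $u$. Their extensions to $\mathcal R$ therefore agree, and we call the common extension $f$. By Proposition~\ref{prop:continuation} and \eqref{decay}, the extension of $Y$ lies in the uniqueness class of Lemma~\ref{lem:cauchy}. Hence
\begin{equation}\label{two}
 \mathcal C_{\bp_+}[k,f]=\Gamma_+,\qquad \mathcal C_{\bp_-}[k,f]=\Gamma_-
\end{equation}
at the center of every disk of radius $3R$ contained in $\mathcal R$.

\subsection{Expansions at infinity}

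Write
\[
 \xi=-i\eps x,\qquad K=\eps\kappa_\infty\xi^{-5/2},\qquad
 \Lambda=\{\tfrac52j+2l:\ j\geq1,\ l\geq0\},
\]
with $j,l$ integers, and let $\Lambda_N=\Lambda\cap(0,N)$. By \eqref{kappa}, $k-K$ is exponentially small as $\Im x\to+\infty$ in $|\Re\eps x|<\frac12$.

\begin{lemma}\label{lem:expansion}
Let $\hat f=f_0+\sum_{\nu\in\Lambda_N}f_\nu\xi^{-\nu}$. Equation \eqref{E}, with $K$ in place of $k$, has a unique formal solution
\[
 \hat Y=f_0+y+\sum_{\nu\in\Lambda}\hat Y_\nu(y)\xi^{-\nu}
\]
with $\hat Y|_{y=0}=\hat f$. The derivative $\hat Y_\nu'$ depends only on $U$ and on the coefficients $f_\mu$ with $\mu<\nu$. If $|f_0|\leq c_0/2$ and the $f_\nu$ are bounded, then each $\hat Y_\nu$ is bounded, and
\[
 \mathcal C_{\bp_\pm}[k,\hat f]=f_0+h_\pm+\sum_{\nu\in\Lambda_N}\hat Y_\nu(h_\pm)\xi^{-\nu}+O(|\xi|^{-N})
\]
as $\Im x\to+\infty$ in $|\Re\eps x|<\frac14$. The bounds are uniform in $u$ and $\hat f$.
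\end{lemma}

\begin{proof}
In \eqref{Phi}, the unknown enters only through $\theta^2$, through $(\theta/V)_x$, or multiplied by the curvature. The set $\Lambda$ is closed under addition and under adding $2$. So if $v$ has exponents in $\Lambda$, then so does $\Phi(v)$, and its coefficient of order $\nu$ involves only coefficients of $v$ and $\hat f$ of order at most $\nu-2$. This determines the formal solution recursively, with uniformly bounded coefficients.

Let $v_N$ be the truncation of $\hat Y_y-1$ to the exponents in $\Lambda_N$. Then $\|\Phi(v_N)-v_N\|_{\mathcal A}=O(|\xi|^{-N})$ at every center, also when $\Phi$ is formed with $k$ instead of $K$. Since $\Phi$ has Lipschitz constant $\frac12$, its fixed point differs from $v_N$ by $O(|\xi|^{-N})$.
\end{proof}

The terms of $\hat Y$ with exponents $\frac52$, $5$, $\frac{15}2$ and $\frac92$ can be written as
\[
 KZ_1(y)+K^2Z_2(y)+K^3Z_3(y)+K''Z_4(y),
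\]
where $K''=\partial_x^2K=-\frac{35}4\eps^2\xi^{-2}K$. Each $Z_j$ is a fixed nonzero multiple of the corresponding $\hat Y_\nu$, and is continuous across $y=0$. The following identity, proved in Appendix~\ref{app}, is the reason for the choice \eqref{W}.

\begin{lemma}\label{lem:coefficients}
On both sides of $y=0$,
\[
 \frac d{dy}\Big[Z_2+\lambda\big(Z_3-\tfrac12Z_4+\tfrac14Z_1^2\big)\Big]=W\big(f_0+y,w(y)\big).
\]
\end{lemma}

Applied to $U_*$ and $\hat f=0$, Lemma~\ref{lem:expansion} gives the expansions of $\Gamma_\pm$. We denote their coefficients by $\hat Y_\nu^*(h_\pm^*)$. For the competitor, we choose $\hat f$ so that the expansion matches on the side $y>0$. That is, we set $f_0=h_+^*-h_+$ and we determine $f_\nu$ successively from $\hat Y_\nu(h_+)=\hat Y^*_\nu(h_+^*)$. These coefficients are bounded, so $|\hat f|\leq M^{-1}$ for $|\xi|\geq M$. The mismatch on the other side is
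\[
 e=e_0+\sum_{\nu\in\Lambda_N}e_\nu\xi^{-\nu},\qquad e_0=f_0+h_--h_-^*,\qquad e_\nu=\hat Y_\nu(h_-)-\hat Y_\nu^*(h_-^*).
\]
Thus, for $|\xi|\geq M$,
\begin{equation}\label{twohat}
 \mathcal C_{\bp_+}[k,\hat f]=\Gamma_++O(M^{-N}),\qquad \mathcal C_{\bp_-}[k,\hat f]=\Gamma_-+e+O(M^{-N}).
\end{equation}

\subsection{Elimination of the oscillations}

\begin{lemma}\label{lem:mismatch}
We have $|e_\nu|\leq CM^{\nu-N}$ for all $\nu\in\{0\}\cup\Lambda_N$.
\end{lemma}

\begin{proof}
For $0\leq j\leq2N$, let
\[
 \mathcal R_j=\Big\{|\Re x|<\frac1{4\eps}-jR_1,\quad \frac M\eps+jR_1<\Im x<\frac{4M}\eps-jR_1\Big\}.
\]
By \eqref{epschoice}, each of these rectangles contains the segment $2M\leq\xi\leq3M$. Put $\|e\|=\sum_\nu|e_\nu|M^{-\nu}$. The powers $\xi^{-\nu}$ are linearly independent on $[2,3]$, so by scaling $\|e\|$ is comparable to the supremum of $|e|$ on that segment. On $\mathcal R_0$ we have $|e|\leq C\|e\|$ and $|e''|\leq CM^{-2}\|e\|$. By \eqref{local}, $|T_+(\partial_x)e-e|\leq CM^{-2}\|e\|$ on $\mathcal R_1$. For large $M$ this gives
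\begin{equation}\label{slow}
 \|e\|\leq C\sup_{\mathcal R_{2N}}|T_+(\partial_x)e| .
\end{equation}

Let $\rho=f-\hat f$ and $r_j=\sup_{\mathcal R_j}|\rho|$, so that $r_0\leq2M^{-1}$. The quantities $k$, $f$, $\hat f$ and $\delta$ are all $O(M^{-1})$ on $\mathcal R_0$. Let $j\leq2N-2$. Subtracting \eqref{twohat} from \eqref{two} and using \eqref{linearize}, we obtain
\begin{equation}\label{both}
 |T_+\rho|+|T_-\rho+e|\leq C(M^{-1}r_j+M^{-N})\qquad\text{on }\mathcal R_{j+1},
\end{equation}
where $T_\pm$ stands for $T_\pm(\partial_x)$. The two operators commute, so
\[
 T_+e=T_+(T_-\rho+e)-T_-(T_+\rho).
\]
By \eqref{local}, \eqref{slow} and \eqref{both},
\begin{equation}\label{ebound}
 \|e\|\leq C(M^{-1}r_j+M^{-N}).
\end{equation}
Hence both $T_+\rho$ and $T_-\rho$ obey the bound in \eqref{both}. The B\'ezout identity gives $\rho=A_+T_+\rho+A_-T_-\rho$, and therefore
\[
 r_{j+2}\leq C(M^{-1}r_j+M^{-N}).
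\]
Iterating, $r_{2N-2}\leq CM^{-N}$. Now \eqref{ebound} yields $\|e\|\leq CM^{-N}$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E=M^{15/2-N}$. By Lemma~\ref{lem:mismatch}, $e_0=O(E)$, and the values $Z_j(h_-)$ differ by $O(E)$ from those of the reference flow at $h_-^*$. The values $Z_j(h_+)$ coincide with those of the reference flow at $h_+^*$. Integrating Lemma~\ref{lem:coefficients} for both flows, we get
\[
 \int_{h_-}^{h_+}W(f_0+y,w(y))\,dy=\int_{h_-^*}^{h_+^*}W(z,w_*(z))\,dz+O(E).
\]
On the left, $z=f_0+y$ ranges over $[h_-^*+e_0,h_+^*]$. Replacing the interval on the right by this one costs $O(E)$. The convexity inequality \eqref{convex} then gives
\begin{equation}\label{L2}
 \int_{h_-}^{h_+}|w(y)-w_*(f_0+y)|^2\,dy\leq CE .
\end{equation}

It remains to bound $\delta$ by a power of $E$. The function $w(y)-w_*(f_0+y)$ has bounded Lipschitz norm, so \eqref{L2} bounds it uniformly by $CE^{1/3}$. At $y=0$ this gives $|f_0|\leq CE^{1/3}$. Consequently,
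\[
 |h_\pm-h_\pm^*|+\sup_{[h_-,h_+]}|w-w_*|\leq CE^{1/3}.
\]
Both $w$ and $w_*$ equal $y/3+O(y^2)$ and are at least $c|y|$ in absolute value. Hence
\[
 \Big|\frac1w-\frac1{w_*}\Big|\leq C\min\Big\{1,\frac{E^{1/3}}{y^2}\Big\}.
\]
The integral of the right-hand side is $O(E^{1/6})$, and so is its product with $|y|$. By \eqref{Ufromw}, $|U^2-U_*^2|\leq CE^{1/6}y^2$. We conclude that $\delta\leq CE^{1/6}$. Since $M=\delta^{-1/q}$ and $N=6q+8$, this means that
\[
 \delta^6\leq CM^{15/2-N}=C\delta^{6+\frac1{2q}},
\]
which is impossible for small $\delta>0$.

So $\delta=0$ whenever $d$ is small enough. Then $U=U_*$, and $Y=Y_*$ by Proposition~\ref{prop:continuation}. The normalized flow of Proposition~\ref{prop:reduction} is therefore $u_*$. Dilating by $\eps$ and recalling Lemma~\ref{lem:curve} and Proposition~\ref{prop:flow}, we obtain the theorem.
\end{proof}

\section{Failure of isolation in H\"older norms. Proof of Theorem~\ref{thm:sharp}.}\label{sec:sharp}

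We make the vorticity constant near the stagnation curve, which removes the constraint found in Proposition~\ref{prop:reduction}. In this section the constants do not depend on the small parameters $\lambda$ and $\eps$, nor on the scale $\ell$ introduced below.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We use the coordinates $(x,\sigma)$, with $\sigma=\sigma_*$, in which $\Omega=\T\times(\sigma_-,\sigma_+)$. Then $\psi_*=\sigma^2/2$ and $\omega_*=F(\sigma)$, where $F(0)=1$ and $|F'|+|F''|\leq C\lambda$ on a neighborhood of $[\sigma_-,\sigma_+]$. Let $\beta$ be a smooth function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For small $\ell>0$ and $|v|\leq\ell^2/4$, set
\[
 S(\sigma,v)=\sgn(\sigma)\sqrt{\sigma^2+2v}\;\beta\Big(\frac{\sigma^2+2v}{\ell^2}\Big),
\]
with the value zero when $\sigma^2+2v\leq\ell^2$. This function vanishes for $|\sigma|\leq\ell/2$. It is smooth and odd in $\sigma$, and
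\begin{equation}\label{Sbounds}
 |S-\sigma|\leq\frac{C\ell^2}{\ell+|\sigma|},\qquad |\partial_vS|\leq\frac C{\ell+|\sigma|},\qquad|\partial_\sigma S|\leq C .
\end{equation}
We look for a solution of
\begin{equation}\label{flat}
 \Delta v=\mathcal N(v):=F(S(\sigma,v))-F(\sigma),\qquad v|_{\partial\Omega}=0,
\end{equation}
in the ball $\|v\|_{C^{1/2}}\leq\ell^2/4$.

For $v$ in this ball, \eqref{Sbounds} gives
\[
 \mathcal N(v)=F'(0)\big[S(\sigma,v(x,0))-\sigma\big]+O\big(\lambda\ell^2|\sigma|^{-1/2}\big).
\]
The first term is odd in $\sigma$ and bounded by $C\lambda\ell^2/|\sigma|$. Integrating from $\sigma_-$ and using this oddness, we find that
\[
 \mathcal N(v)=\partial_\sigma G,\qquad |G|\leq C\lambda\ell^2\big(1+|\log|\sigma||\big).
\]
So the $L^4$ norm of $G$ on each piece of $\Omega$ of unit length is at most $C\lambda\ell^2$.

The domain has bounded width and uniformly smooth boundary. By the Poincar\'e inequality in $\sigma$, the energy estimate for the Dirichlet problem holds with a weight that decays at a fixed small exponential rate in the distance along $\T$ from any given point. It bounds the $H^1$ norm of $\Delta^{-1}\partial_\sigma G$ on each unit piece by $C\lambda\ell^2$. Local $W^{1,4}$ estimates and Morrey's inequality then give
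\[
 \|\Delta^{-1}\mathcal N(v)\|_{C^{1/2}}\leq C\lambda\ell^2\leq\ell^2/4,
\]
because $\lambda$ is smaller than an absolute constant. The ball is convex and compact in $C^0(\overline\Omega)$, and $\Delta^{-1}\mathcal N$ is continuous in that topology. Schauder's fixed point theorem provides a solution of \eqref{flat}, which is smooth by elliptic regularity.

Let $\psi=\psi_*+v$, so that $2\psi=\sigma^2+2v$. On each side of $\{\sigma=0\}$, the vorticity $\omega=F(S(\sigma,v))$ is a smooth function $F_\pm(\psi)$, and both functions equal $1$ for $\psi\leq\ell^2/2$. Hence $\int_0^\psi F_\pm$ is a smooth function on $\overline\Omega$, and $u=\nabla^\perp\psi$ solves \eqref{euler} with $p=\int_0^\psi F_\pm-\frac12|u|^2$. It is not a multiple of $u_*$, since $\omega=1$ near $\{\sigma=0\}$ while $\nabla\omega_*\neq0$.

Finally, $|\omega-\omega_*|=|\mathcal N(v)|\leq C\ell$, so $|\nabla v|\leq C\ell$ by the gradient estimate for \eqref{flat}. Then \eqref{Sbounds} gives $|\nabla\omega|\leq C$. By interpolation, $\|\omega-\omega_*\|_{C^\alpha}\leq C\ell^{1-\alpha}$, and we let $\ell\to0$.
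\end{proof}

\appendix
\section{Computation of the coefficients in Lemma~\ref{lem:coefficients}}\label{app}

The elements of $\Lambda$ up to $\frac{15}2$ are $\frac52,\frac92,5,\frac{13}2,7,\frac{15}2$. We write $\equiv$ for equality modulo terms whose exponent is $\frac{13}2$, $7$, or larger than $\frac{15}2$. Multiplying such a term by a series with exponents in $\{0\}\cup\Lambda$, or differentiating it twice, produces terms of the same kind. Put $z=f_0+y$, so that
\[
 \hat Y\equiv z+KZ_1+K^2Z_2+K^3Z_3+K''Z_4 .
\]
Then $\theta^2\equiv0$, $(\theta/V)_x\equiv K''Z_1$ and
\[
 V\equiv(1-2P)^{-1/2}\equiv1+P+\tfrac32P^2+\tfrac52P^3 .
\]
At leading order, \eqref{E} gives $P=Kw$, and so $Z_1'=w$. Since $Q=1+((V-1)^2-\theta^2)/2V$, we have $KQ\equiv K+\frac12K^3w^2$. Also $K/g\equiv K-K^2z+K^3(z^2-Z_1)$. Thus \eqref{E} becomes
\[
 P\equiv Kw-K^2zw+K^3\big(w(z^2-Z_1)+\tfrac12\cT[w^2]\big)-K''\cT[Z_1].
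\]
Inserting this in the expression for $V=\hat Y_y$, we obtain
\begin{align*}
 Z_2'&=\tfrac32w^2-zw,\\
 Z_3'&=\tfrac52w^3-3zw^2+z^2w-wZ_1+\tfrac12\cT[w^2],\\
 Z_4'&=-\cT[Z_1].
\end{align*}
By definition $(U^2w)'=U^2$, so $(U^2wZ_1)'=U^2(Z_1+w^2)$. In other words, $\cT[w^2+Z_1]=wZ_1$. Therefore
\[
 Z_3'-\tfrac12Z_4'=\tfrac52w^3-3zw^2+z^2w-\tfrac12wZ_1 .
\]
The last term is $-\frac14(Z_1^2)'$, and Lemma~\ref{lem:coefficients} follows from \eqref{W}. \qed

\smallskip
As a check, for $U=y$ and $\hat f=0$ these formulas give $Z_1=y^2/6$, $Z_2=-y^3/18$ and $Z_3=13y^4/1080$. This agrees with the expansion of the circular flow of vorticity $1$ that stagnates on a circle of radius $1/K$.

\end{document}
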